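\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{A short proof for the maximum number of induced $C_5$'s\\ in a planar graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghosh, Gy\H{o}ri, Janzer, Paulos, Salia and Zamora, and independently Savery, showed that for large $n$ the maximum number of induced $5$-cycles in an $n$-vertex planar graph is $\lfloor (n-4)^2/3\rfloor+2$. Both proofs rest on a long structural analysis. We give a short, self-contained proof of this theorem.
\end{abstract}

\section{Introduction}

How many copies of a fixed graph can a planar graph on $n$ vertices contain? Hakimi and Schmeichel \cite{HS} answered this Tur\'an-type question for triangles and $4$-cycles, and Gy\H{o}ri, Paulos, Salia, Tompkins and Zamora \cite{GPSTZ} answered it for $5$-cycles. For longer cycles the answer is known asymptotically: see \cite{CM,Lv} for even lengths and \cite{LW} for odd lengths.

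The induced version was introduced by Ghosh, Gy\H{o}ri, Janzer, Paulos, Salia and Zamora \cite{G}. Throughout, a \emph{pentagon} is an induced $5$-cycle, and $f(n)$ is the largest number of pentagons in an $n$-vertex planar graph. For large $n$, the exact value of $f(n)$ was found in \cite{G} and, independently, by Savery \cite{S}, who built on an earlier asymptotic version of \cite{G}.

\begin{definition}
Let $\sigma(x_1,x_2,x_3)=x_1x_2+x_2x_3+x_3x_1$, and for $n\geq 7$ let
$$h(n)=\left\lfloor (n-4)^2/3\right\rfloor+2.$$
\end{definition}

If $k_1,k_2,k_3$ are integers with sum $n-4$, then $\sigma(k_1,k_2,k_3)+2\leq h(n)$, with equality when they differ by at most one.

\begin{theorem}[Ghosh et al.\ \cite{G}, Savery \cite{S}]\label{thm:main}
For all sufficiently large $n$, we have $f(n)=h(n)$.
\end{theorem}

Our purpose is to give a simpler proof. We begin with the lower bound, which uses the graph from \cite{G,S}. Let $n\geq 16$, and write $n-4=k_1+k_2+k_3$ with summands differing by at most one. Place $n-5$ vertices on a circle. Cover them by four intervals $A_1,A,A_2,A_3$, in this cyclic order, of sizes $k_1+1$, $3$, $k_2+1$, $k_3-2$, so that consecutive intervals share one vertex. Join the middle vertex of $A$ to the two ends of $A$. Inside the circle draw a cycle $w_1yw_2w_3$ with the chord $w_1w_2$, and join $w_1,y,w_2,w_3$ to all vertices of $A_1,A,A_2,A_3$, respectively. Finally, join a vertex $u$ outside the circle to all vertices on the circle.

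This graph is planar. Let $qq'$ be one of the five edges among $w_1,y,w_2,w_3$. Any two vertices $x\in N(q)\setminus N(q')$ and $x'\in N(q')\setminus N(q)$ on the circle give a pentagon $uxqq'x'$. One more pentagon is induced by $A\cup\{w_1,w_2\}$. Hence
$$f(n)\geq (k_1+1)(k_2+1)+(k_1+k_2)(k_3-3)+2k_1+2k_2+1=\sigma(k_1,k_2,k_3)+2=h(n).$$

For the upper bound we keep the induction of \cite{G}, which deletes one or three vertices at a time. It reduces the theorem to the following statement.

\begin{proposition}\label{prop:main}
There is an integer $n_1\geq 16$ with the following property. Let $G$ be a planar graph on $n\geq n_1$ vertices such that
\begin{enumerate}[label=\textup{(P\arabic*)},noitemsep,leftmargin=3.5em]
\item every vertex lies in at least $2n/3-4$ pentagons; \label{P1}
\item every set of three vertices meets at least $2n-11$ pentagons; \label{P2}
\item every edge lies in a pentagon. \label{P3}
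\end{enumerate}
Then $G$ has at most $h(n)$ pentagons.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $d(n)=f(n)-h(n)$. We claim that if $n\geq n_1$ and $d(n)>0$, then $d(n-1)>d(n)$ or $d(n-3)>d(n)$. Otherwise
\begin{align*}
f(n)-f(n-1)&\geq h(n)-h(n-1)\geq 2n/3-4,\\
f(n)-f(n-3)&\geq h(n)-h(n-3)=2n-11,
\end{align*}
so every $n$-vertex planar graph with $f(n)$ pentagons satisfies \ref{P1} and \ref{P2}. One with the fewest edges also satisfies \ref{P3}, since deleting an edge destroys only the pentagons that use it. This contradicts Proposition \ref{prop:main} and proves the claim.

If $d(n)>0$ for some $n\geq n_1+3n_1^5$, then repeated use of the claim leads to some $n'<n_1$ with $f(n')\geq d(n')>n_1^5$, which is impossible.
\end{proof}

To prove Proposition \ref{prop:main} we look for the same configuration as \cite{G,S}: a triangle $w_1w_2w_3$ and a vertex $u$ that has many common neighbours with each $w_i$. The savings come in finding this configuration and in counting the pentagons around it.

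In Section \ref{sec:two}, a direct count gives \emph{two} pairs of vertices with linearly many common neighbours, and we show that each such pair has an associated forest on at least $2n/3-4$ vertices. Two such forests must overlap, and in Section \ref{sec:rough} we obtain the configuration from the overlap. This replaces the analysis of large matchings and the stability argument in \cite[Sections 3 and 4]{G}, on which \cite{S} also relies.

The configuration cuts the graph into three sectors. In Section \ref{sec:fine} we show that \ref{P2} forces two forests in each sector to be trees, which determines the shape of the sector. In Section \ref{sec:finish} one formula bounds the number of pentagons for all combinations of shapes, so none of them has to be excluded by further deletions.

\section{Preliminaries}

We write $N(v)$ for the neighbourhood of $v$ and put $N[v]=N(v)\cup\{v\}$. Planar graphs are drawn on the sphere. Since they have no $K_{3,3}$ minor, the following holds.

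\begin{lemma}\label{lem:minor}
Let $B_1,B_2,B_3$ be disjoint vertex sets in a planar graph, each inducing a connected subgraph. Then at most two vertices outside these sets have a neighbour in all three. \qed
\end{lemma}

For distinct vertices $u$ and $w$, let $T(u,w)=N(u)\cap N(w)$. Let $F(u,w)$ be the graph formed by the middle edges $xy$ of the induced paths $uxyw$, with no isolated vertices. Its vertices lie outside $T(u,w)\cup\{u,w\}$, and each of its edges joins a neighbour of $u$ to a neighbour of $w$.

A \emph{diagonal} of a pentagon is a pair of non-consecutive vertices. A pentagon with diagonal $uw$ consists of $u$, $w$, a vertex of $T(u,w)$ and an edge of $F(u,w)$. The next observation is from \cite[Lemma 1]{G}, and we include its proof.

\begin{lemma}\label{lem:forest}
If $T(u,w)\neq\emptyset$ in an $n$-vertex planar graph, then $F(u,w)$ is a forest. In particular, it has at most $n-|T(u,w)|$ edges.
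\end{lemma}

\begin{proof}
Let $v\in T(u,w)$. A cycle in $F(u,w)$ would have four consecutive vertices $x,y,x',y'$ with $x,x'\in N(u)$ and $y,y'\in N(w)$. Adding the edges $ux,ux',wy,wy'$ and the path $uvw$ to this cycle would give a subdivision of $K_{3,3}$.
\end{proof}

From now on, $n$ is sufficiently large and $G$ is an $n$-vertex plane graph satisfying \ref{P1}--\ref{P3}. We suppose for a contradiction that $G$ has more than $h(n)$ pentagons.

\section{Finding vertices of degree two}\label{sec:two}

Call a pair $uw$ of distinct vertices \emph{heavy} if $|T(u,w)|\geq n/5000$. We find heavy pairs using an orientation of bounded out-degree, a standard device in algorithms for short cycles (see, for example, \cite{AYZ}).

\begin{lemma}\label{lem:twoheavy}
There are at least two heavy pairs.
\end{lemma}

\begin{proof}
Repeatedly remove a vertex of degree at most $5$, directing its remaining edges away from it. This orients $G$ with all out-degrees at most $5$. Directions cannot alternate around an odd cycle, so every pentagon can be written as $uxywz$ with $x\to y\to w$. For each of the two directions of the edge $ux$, there are at most $5^3n$ choices for the path $uxyw$. Since $z\in T(u,w)$, at most $250n\cdot n/5000=n^2/20$ pentagons have no heavy diagonal.

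By Lemma \ref{lem:forest}, a pair with $t$ common neighbours is a diagonal of at most $t(n-t)\leq n^2/4$ pentagons. As $n^2/20+n^2/4<h(n)$, there is more than one heavy pair.
\end{proof}

The leaf argument in the next proof comes from \cite[Lemma 4]{G}, and \ref{P3} plays the role of the principal neighbours in \cite{S}. Wang, Gy\H{o}ri and He \cite{WGH} use a similar statement for graphs without short odd cycles.

\begin{lemma}\label{lem:degreetwo}
Let $uw$ be a heavy pair. Then some vertex has neighbourhood exactly $\{u,w\}$. Moreover, $u$ and $w$ are non-adjacent, and $F(u,w)$ has at least $2n/3-4$ vertices.
\end{lemma}

\begin{proof}
Write $F=F(u,w)$ and $t=|T(u,w)|$. List $T(u,w)$ as $z_j$, $j\in\mathbb{Z}_t$, in cyclic order around $u$. The paths $uz_jw$ cut the sphere into open regions $L_j$, where $L_j$ is bounded by $uz_jwz_{j+1}$. By averaging, we may assume that $L_{-5},\dots,L_4$ together contain at most $10n/t=O(1)$ vertices. Let $U$ consist of these vertices and $u,w,z_{-5},\dots,z_5$.

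Let $x$ be $z_0$ or a vertex in $L_{-1}\cup L_0$. A path in $G-\{u,w\}$ from $x$ to a vertex outside $U$ must first visit all of $z_1,\dots,z_5$ or all of $z_{-1},\dots,z_{-5}$, so it has more than five vertices. If a pentagon $C$ through $x$ does not have diagonal $uw$, then $C-\{u,w\}$ is connected, and so $C$ lies in $U$. Thus all but $O(1)$ of the pentagons through $x$ have diagonal $uw$.

Taking $x=z_0$ and using \ref{P1}, we see that $F$ has at least $2n/3-O(1)$ edges. Hence $t\leq n/3+O(1)$ by Lemma \ref{lem:forest}. Suppose that $L_{-1}\cup L_0$ contains a vertex. Each component of the forest $F$ lies in a single region, so some vertex $x$ in $L_{-1}\cup L_0$ is incident with at most one edge of $F$. Then $x$ lies in at most $t+O(1)\leq n/3+O(1)$ pentagons, contrary to \ref{P1}.

It follows that $N(z_0)\subseteq\{u,w,z_{-1},z_1\}$. A pentagon using $z_0z_1$ or $z_0z_{-1}$ avoids $u$ and $w$, since it has no triangle. It therefore contains the path $z_{-1}z_0z_1$, and must return from $z_1$ to $z_{-1}$ through all the other $z_j$. This is impossible because $t>5$. By \ref{P3}, we get $N(z_0)=\{u,w\}$.

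Every pentagon through $z_0$ now has diagonal $uw$, so the remaining assertions follow from \ref{P1} and Lemma \ref{lem:forest}.
\end{proof}

\section{The rough structure of a counterexample}\label{sec:rough}

By Lemma \ref{lem:degreetwo}, the forests of any two heavy pairs have at least $n/3-8$ vertices in common. This fact drives both proofs in this section.

\begin{lemma}\label{lem:overlap}
If $uw$ and $uw'$ are distinct heavy pairs, then $w$ and $w'$ have a common neighbour $y\neq u$ such that $uy$ is heavy.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:degreetwo}, $w,w'\notin N[u]$. Let $Q$ be the set of vertices in $T(w,w')\setminus N[u]$ that have a neighbour in $N(u)$. Lemma \ref{lem:minor}, applied to $\{w\}$, $\{w'\}$ and $N[u]$, gives $|Q|\leq 2$. Let $Z$ be the set of common vertices of $F(u,w)$ and $F(u,w')$. Then $Z\setminus N(u)\subseteq Q$, so $|Z\cap N(u)|\geq n/3-10$.

Each $x\in Z\cap N(u)$ lies on induced paths $uxyw$ and $uxy'w'$. Note that $y,y'\notin\{w,w'\}$, because $x$ is adjacent to neither $w$ nor $w'$. If $x$ has no neighbour in $Q$, then $y\notin N(w')$ and $y'\notin N(w)$. In that case $x$ has a neighbour in each of the disjoint connected sets
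$$\{u\},\qquad \{w\}\cup\bigl(N(w)\setminus(N[u]\cup N[w'])\bigr),\qquad \{w'\}\cup\bigl(N(w')\setminus(N[u]\cup N[w])\bigr).$$
By Lemma \ref{lem:minor}, this happens for at most two vertices $x$. So at least $n/3-12$ neighbours of $u$ have a neighbour in $Q$, and some vertex of $Q$ forms a heavy pair with $u$.
\end{proof}

\begin{corollary}\label{cor:triangle}
There are distinct vertices $u,v_1,v_2,v_3,w_1,w_2,w_3$ such that $w_1w_2w_3$ is a triangle, and $w_i\notin N(u)$ and $N(v_i)=\{u,w_i\}$ for each $i$.
\end{corollary}

\begin{proof}
Take two heavy pairs, using Lemma \ref{lem:twoheavy}. If they are disjoint, then each common vertex of their forests is adjacent to a member of each pair. One of the four pairs formed by taking a member of each then has at least $(n/3-8)/4$ common neighbours, and so is heavy. In either case, there are distinct heavy pairs $uw_1$ and $uw'$ sharing a vertex.

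Lemma \ref{lem:overlap} gives a neighbour $w_2$ of $w_1$ such that $uw_2$ is heavy. Applied to $uw_1$ and $uw_2$, it gives a common neighbour $w_3$ of $w_1$ and $w_2$ such that $uw_3$ is heavy. Now apply Lemma \ref{lem:degreetwo} to the three pairs $uw_i$.
\end{proof}

\section{The fine structure of a counterexample}\label{sec:fine}

Fix the seven vertices of Corollary \ref{cor:triangle}. They induce a subdivision of $K_4$, with one face bounded by $w_1w_2w_3$ and three faces bounded by pentagons. We call the latter faces \emph{sectors}. For $\{i,j,\ell\}=\{1,2,3\}$, let $I_\ell$ be the set of vertices in the interior of the sector bounded by $uv_iw_iw_jv_j$, and put
$$A_i=T(u,w_i),\qquad a_i=|A_i|,\qquad m_\ell=|I_\ell|-|I_\ell\cap A_i|-|I_\ell\cap A_j|.$$
A vertex of $I_\ell$ has all its neighbours in $I_\ell\cup\{u,w_i,w_j\}$. Also, $A_i\subseteq\{v_i\}\cup I_j\cup I_\ell$, and hence $A_i\cap A_j\subseteq I_\ell$.

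\begin{lemma}\label{lem:sector}
We have $|I_1|+|I_2|+|I_3|=n-7$. Moreover, $I_3$ satisfies one of the following, and so do $I_1$ and $I_2$ after permuting the indices (see Figure \ref{fig:sectors}).
\begin{enumerate}[label=\textup{(\alph*)}]
\item $I_3\subseteq A_1\cup A_2$ and $|A_1\cap A_2|=-m_3\in\{0,1\}$. \label{caseA}
\item $I_3\setminus N(u)$ consists of one vertex $y$, which is adjacent to $w_1$ and $w_2$. With $A=T(u,y)$, we have $I_3\setminus\{y\}\subseteq A_1\cup A\cup A_2$ and \label{caseB}
$$A_1\cap A_2=\emptyset,\qquad |A\cap A_1|=|A\cap A_2|=1,\qquad |A|=m_3+1\geq 2.$$
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,dot/.style={circle,fill,inner sep=1.4pt}]
\begin{scope}
\node[dot,label=above:$u$] (u) at (0,3) {};
\node[dot,label=below:$w_1$] (p) at (-2,-0.3) {};
\node[dot,label=below:$w_2$] (q) at (2,-0.3) {};
\foreach \i in {0,...,6} {\node[dot] (x\i) at (\i-3,1.5) {}; \draw (u)--(x\i);}
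\foreach \i in {0,1,2,3} {\draw (p)--(x\i);}
\foreach \i in {3,4,5,6} {\draw (q)--(x\i);}
\draw (p)--(q);
\node[left] at (-3,1.5) {$v_1$};
\node[right] at (3,1.5) {$v_2$};
\node at (0,-1.2) {(a)};
\end{scope}
\begin{scope}[xshift=9cm]
\node[dot,label=above:$u$] (u) at (0,3) {};
\node[dot,label=below:$w_1$] (p) at (-2,-0.3) {};
\node[dot,label=below:$w_2$] (q) at (2,-0.3) {};
\node[dot,label=below:$y$] (y) at (0,0.5) {};
\foreach \i in {0,...,6} {\node[dot] (x\i) at (\i-3,1.5) {}; \draw (u)--(x\i);}
\foreach \i in {0,1,2} {\draw (p)--(x\i);}
\foreach \i in {2,3,4} {\draw (y)--(x\i);}
\foreach \i in {4,5,6} {\draw (q)--(x\i);}
\draw (p)--(y)--(q);
\draw[very thick] (p)--(x2)--(x3)--(x4)--(q)--(p);
\node[left] at (-3,1.5) {$v_1$};
\node[right] at (3,1.5) {$v_2$};
\node at (0,-1.2) {(b)};
\end{scope}
\end{tikzpicture}
\caption{Sectors with $m_3=-1$ and $m_3=2$. The bold pentagon avoids $u$.}
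\label{fig:sectors}
\end{figure}

\begin{proof}
A pentagon through $v_i$ consists of $v_i$ and an induced path $uxyw_i$. Unless it bounds a sector, $x$ lies in some $I_\ell$. We count the paths with $x\in I_3$; for these, $y\in I_3\cup\{w_1,w_2\}$.

The paths ending at $w_3$ have $y\in\{w_1,w_2\}$, so there are at most $|I_3\cap A_1|+|I_3\cap A_2|$ of them. By Lemma \ref{lem:forest}, the middle edges of the paths ending at $w_1$ form a forest $F_1$. We take its vertex set to be all of $(I_3\setminus A_1)\cup\{w_2\}$. Thus there are at most $|I_3\setminus A_1|$ such paths, with equality only if $F_1$ is a tree. Likewise, at most $|I_3\setminus A_2|$ paths end at $w_2$, with equality only if the corresponding forest $F_2$ on $(I_3\setminus A_2)\cup\{w_1\}$ is a tree.

These three bounds add up to $2|I_3|$. Applying \ref{P2} to $\{v_1,v_2,v_3\}$, we obtain
$$2n-11\leq 3+2(|I_1|+|I_2|+|I_3|)\leq 3+2(n-7)=2n-11.$$
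So equality holds throughout. This proves the first assertion and shows that $F_1$ and $F_2$ are trees.

A vertex of $I_3\setminus N(u)$ is incident with an edge of each tree. It is therefore adjacent to $w_1$, to $w_2$, and to a vertex of the connected set $B=N[u]\setminus(A_1\cap A_2)$. The same is true of every vertex of $A_1\cap A_2$, and also of $w_3$, since $v_3\in B$. Lemma \ref{lem:minor}, applied to $\{w_1\}$, $\{w_2\}$ and $B$, now gives
$$|I_3\setminus N(u)|+|A_1\cap A_2|\leq 1.$$

If $I_3\subseteq N(u)$, then $F_1$ is a star centred at $w_2$. Hence $I_3\subseteq A_1\cup A_2$, and \ref{caseA} follows.

Otherwise $I_3\setminus N(u)=\{y\}$ and $A_1\cap A_2=\emptyset$. One colour class of the tree $F_1$ is $\{y,w_2\}$, and the neighbourhoods of these two vertices in $F_1$ are $A\setminus A_1$ and $I_3\cap A_2$. As $F_1$ is a tree, these neighbourhoods cover the other class and share exactly one vertex. Since $A\subseteq I_3$, this says that $I_3\setminus\{y\}\subseteq A_1\cup A\cup A_2$ and $|A\cap A_2|=1$. By symmetry, $|A\cap A_1|=1$. Finally, $m_3=1+|A\setminus(A_1\cup A_2)|=|A|-1$, so \ref{caseB} holds.
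\end{proof}

\section{Completing the proof of Proposition \ref{prop:main}}\label{sec:finish}

For $\{i,j,\ell\}=\{1,2,3\}$, let $G_\ell=G[I_\ell\cup\{w_i,w_j\}]$. Let $c_\ell$ be the number of pentagons that either lie in $G_\ell$, or pass through $u$ and have the edge opposite $u$ in $G_\ell$.

\begin{lemma}\label{lem:count}
For $\{i,j,\ell\}=\{1,2,3\}$, we have
$$c_\ell\leq a_ia_j+m_\ell(a_i+a_j-2)+\min\{m_\ell,1\}.$$
\end{lemma}

\begin{proof}
We may assume that $\ell=3$. The edge $qq'$ opposite $u$ in a pentagon has both ends outside $N[u]$, and a given edge plays this role at most $|T(u,q)\setminus N(q')|\cdot|T(u,q')\setminus N(q)|$ times. In case \ref{caseA} of Lemma \ref{lem:sector}, the only possible edge of $G_3$ is $w_1w_2$. It contributes at most $(a_1+m_3)(a_2+m_3)$, which equals the stated bound because $m_3\in\{-1,0\}$. In case \ref{caseB}, the possible edges are $w_1w_2$, $w_1y$ and $w_2y$. They contribute at most
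$$a_1a_2+m_3(a_1-1)+m_3(a_2-1),$$
which is one less than the stated bound. It remains to show that $G_3$ contains no pentagon in case \ref{caseA}, and at most one in case \ref{caseB}.

Let $P$ be the path $w_1w_2$ in case \ref{caseA} and $w_1yw_2$ in case \ref{caseB}, with its vertices ordered from $w_1$ to $w_2$. The other vertices of $G_3$ are neighbours of $u$, so they lie in the part of the sector bounded by $uv_1Pv_2u$. List them as $x_1,\dots,x_p$ in their order around $u$, from $v_1$ to $v_2$. Each $x_r$ has a neighbour $q$ on $P$, and for any such $q$ the path $ux_rq$ cuts this part of the sector in two. Consequently,
\begin{enumerate}[label=(\roman*),noitemsep]
\item $x_r$ and $x_s$ can be adjacent only if $|r-s|=1$;
\item if $r<s$ and $q,q'\in V(P)$ are adjacent to $x_r,x_s$ respectively, then $q\leq q'$.
\end{enumerate}

Let $C$ be a pentagon in $G_3$. By (i) it meets $V(P)$, and as $V(P)$ is a clique, it does so in one vertex or in two consecutive vertices. Thus $C$ consists of a path $x_rx_{r+1}\dots x_s$ with $s\geq r+2$, together with neighbours $q,q'\in V(P)$ of $x_r,x_s$ respectively, where possibly $q=q'$. A neighbour of $x_{r+1}$ on $P$ differs from $q$ and $q'$ because $C$ is induced, and lies between them by (ii). So we are in case \ref{caseB}, and $C=w_1x_rx_{r+1}x_{r+2}w_2$. Here $x_{r+1}$ is adjacent to $y$ and not to $w_1$, so by (ii), $x_r$ is the last neighbour of $w_1$ in the list. This determines $C$.
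\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By Lemma \ref{lem:sector}, $G-\{u,v_1,v_2,v_3\}=G_1\cup G_2\cup G_3$. Hence every pentagon through $u$ is counted by some $c_\ell$. A pentagon avoiding $u$ also avoids $v_1,v_2,v_3$, so it meets some $I_\ell$. It then lies in $G_\ell$, since otherwise $w_iw_j$ would be a chord. So $G$ has at most $c_1+c_2+c_3$ pentagons.

Put $k_i=a_i+m_i$ and $g_i=m_i+1$. By the definition of $m_i$ and Lemma \ref{lem:sector},
$$k_1+k_2+k_3=3+|I_1|+|I_2|+|I_3|=n-4,$$
and the $g_i$ are non-negative integers. Summing the bounds of Lemma \ref{lem:count} gives
\begin{align*}
c_1+c_2+c_3&\leq \sigma(k_1,k_2,k_3)-\sigma(m_1,m_2,m_3)-2\sum_i m_i+\sum_i\min\{m_i,1\}\\
&=\sigma(k_1,k_2,k_3)-\sigma(g_1,g_2,g_3)+\sum_i\min\{g_i,2\}.
\end{align*}
We may assume that $g_1$ is the largest of the $g_i$. Then
$$\sum_i\min\{g_i,2\}\leq 2+g_2+g_3\leq 2+g_1g_2+g_1g_3\leq 2+\sigma(g_1,g_2,g_3).$$
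Therefore $G$ has at most $\sigma(k_1,k_2,k_3)+2\leq h(n)$ pentagons, contrary to our assumption.
\end{proof}

\section{Concluding remarks}

We have not tried to optimise the threshold on $n$. Some threshold is necessary, as Savery \cite{S} found a planar graph with $10$ vertices and $16$ pentagons, while $h(10)=14$. He also described all extremal graphs for large $n$, which we have not attempted here. For induced odd cycles of greater length the problem appears to be open. Wang, Gy\H{o}ri and He \cite{WGH} have solved it, for large $n$, among planar graphs with no shorter odd cycle.

\end{document}
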